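\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\om}{\omega}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{\textbf{A winding number proof that vector spaces embed in the group of area-preserving diffeomorphisms of the two-sphere}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brandenbursky and Shelukhin showed that the group $\G$ of area-preserving diffeomorphisms of $S^2$, with the $L^p$-metric, contains a bi-Lipschitz copy of every $\R^d$. We deduce this from a single winding number, without braids or quasimorphisms. The argument covers all $1\le p\le\infty$ and embeds an infinite-dimensional space of functions, with the $L^p$-norm, with distortion at most $80$. Separately, we give a short proof of their upper bound for the Gambaudo--Ghys quasimorphisms.
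\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

A. Shnirel'man \cite{Sh85} discovered that the volume-preserving diffeomorphisms of the three-dimensional cube form a group of finite $L^2$-diameter, and predicted the opposite behaviour in dimension two. Y. Eliashberg and T. Ratiu \cite{ER} confirmed this for surfaces with boundary and for closed surfaces of genus at least two. On the disc, J.-M. Gambaudo and M. Lagrange \cite{GL} bounded the length of an isotopy from below by the mutual winding of pairs of trajectories, an approach proposed in \cite{Sh94}. This led to embeddings of lattices and of vector spaces \cite{BG,B}.

For the sphere and $p>2$, unboundedness is a consequence of L. Polterovich's theorem on Hofer's metric \cite{P}. In the same range, M. Brandenbursky and E. Shelukhin \cite{BS13} constructed bi-Lipschitz homomorphisms $\R^d\to\G$ for all $d$. Their proof has two halves. First, a count of crossings in braid diagrams shows that the quasimorphisms of Gambaudo and E. Ghys \cite{GG} are dominated by the $L^p$-norm. Second, the computation in \cite{GG} of the quasimorphisms that come from the signature of links shows that sufficiently many of them are independent on twist maps.

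In \cite{BS17} they reached all $p\ge1$ along the same lines, by introducing the cross-ratio and the associated logarithmic forms. M. Marcinkowski \cite{M} found a short proof of unboundedness for every compact surface, based on a complete metric on the configuration space; he does not treat embeddings. The three authors \cite{BMS} then embedded $\R^d$ for every compact oriented surface, using a compactification of the configuration space and undistorted right-angled Artin subgroups of braid groups. For $p>2$ one can also appeal to the flats in Hofer's metric, which are constructed by Floer theory \cite{CHS,PS}.

Our observation is that one abelian invariant suffices for the embedding theorem. It is the angle $W$ through which the cross-ratio of four moving points turns about the origin. This angle changes sign when the first two points are exchanged, so its average vanishes and it yields no useful quasimorphism. We therefore take the absolute value before averaging. The angle depends only on the endpoint of the isotopy, it is dominated on average by the length, and for a twist map it recovers the angle of the twist up to $2\pi$. Each of these facts takes a few lines, and together they are the whole proof. Neither half of \cite{BS13} is needed, nor is any information about braid groups or about $\pi_1(\G)$.

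Several ingredients are borrowed, although we prove all that we use. The idea of bringing the cross-ratio into this problem is from \cite{BS17}, and Lemmas \ref{lma:pointwise} and \ref{lma:average} below are a form of the analytical estimate of that paper. Their mechanism, the integrability of $1/|x-y|$ combined with preservation of area, goes back to \cite{GL}; see also \cite[Section 5]{M}. The twist maps are those of \cite{GG,BS13}, and the removal of an additive constant by iteration appears in \cite{BMS}. Rotation numbers of quadruples of fixed points, which are close relatives of $W$, are discussed by J. Franks \cite{F}. What we add is the direct comparison of $W$ with the twist angle. It gives Theorem \ref{thm:main}, which we have not seen stated elsewhere.

\subsection{Preliminaries}

\subsubsection{The $L^p$-metric}

Let $S^2\subset\R^3$ be the unit sphere, $\mu$ its area measure normalized to have mass $1$, and $h\colon S^2\to[-1,1]$ the height function. By Archimedes' theorem $h$ is uniformly distributed. For $x,y\in S^2$ we write $|x-y|$ for the distance in $\R^3$.

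Let $\G$ be the identity component of the group of $\mu$-preserving diffeomorphisms. An \emph{isotopy} is a smooth path $\{\phi_t\}_{t\in[0,1]}$ in $\G$ with $\phi_0=Id$. For $1\le p\le\infty$ its length is
\[
l_p=l_p(\{\phi_t\})=\int_0^1\|v_t\|_{L^p(\mu)}\,dt,\qquad\text{where } v_t(x)=|\partial_t\phi_t(x)|.
\]
The norm $\|\phi\|_p$ is the infimum of the lengths of isotopies ending at $\phi$. It is subadditive, and $d_p(\phi,\psi)=\|\psi\phi^{-1}\|_p$ is the $L^p$-metric. Taking the infimum within a homotopy class defines $\|\cdot\|_p$ on the universal cover $\widetilde\G$. The normalizations of \cite{BS13} differ from ours only by a constant factor in $d_p$.

\subsubsection{The cross-ratio}

Let $z_x\in\C\cup\{\infty\}$ be the stereographic projection of $x$ from the north pole. Then $|z_x|$ increases with $h(x)$. Away from that pole, with $\rho=\sqrt{1-h}$, we have
\begin{equation}\label{eq:stereo}
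|x-y|=\rho(x)\rho(y)\,|z_x-z_y|,\qquad |\xi|=\rho(x)^2\,|dz(\xi)|\quad\text{for }\xi\in T_xS^2.
\end{equation}
Let $Y$ be the set of quadruples $(x,y,a,b)$ of points of $S^2$ with $\{x,y\}\cap\{a,b\}=\emptyset$. It matters that $x=y$ is allowed. The cross-ratio
\[
\chi(x,y,a,b)=\frac{(z_x-z_a)(z_y-z_b)}{(z_x-z_b)(z_y-z_a)}
\]
is a smooth map $Y\to\C\setminus\{0\}$, as one sees in homogeneous coordinates. Given an isotopy, let
\[
W(x,y,a,b)=\operatorname{Im}\int_0^1\frac{d}{dt}\log\chi(\phi_tx,\phi_ty,\phi_ta,\phi_tb)\,dt
\]
be the net change of its argument. This is a continuous function on $Y$.

\subsection{Main results}

Let $V$ be the vector space of smooth functions $\om\colon[-1,1]\to\R$ supported in $(-\frac12,\frac12)$. For $\om\in V$, the \emph{twist} $f_\om\in\G$ rotates each point $x$ about the vertical axis through the angle $\om(h(x))$. The map $\om\mapsto f_\om$ is a homomorphism.

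\begin{thm}\label{thm:main}
For all $1\le p\le\infty$ and $\om\in V$,
\[
\tfrac1{80}\,\|\om\circ h\|_{L^p}\le\|f_\om\|_p\le\|\om\circ h\|_{L^p}.
\]
\end{thm}

Choose $\om_1,\dots,\om_d\in V$ with disjoint supports and $\|\om_i\circ h\|_{L^p}=1$. For $c\in\R^d$ we have $\|\sum c_i\,\om_i\circ h\|_{L^p}=|c|_p$, which lies between $|c|_1/d$ and $|c|_1$. As $d_p$ is right-invariant, the map $c\mapsto f_{\sum c_i\om_i}$ gives the main result of \cite{BS13}, together with its extension to $p\le2$ in \cite{BS17}.

\begin{cor}\label{cor:embedding}
For all $1\le p\le\infty$ and $d\ge1$ there is a bi-Lipschitz group embedding of $(\R^d,|\cdot|_1)$ into $(\G,d_p)$. In particular $\G$, and hence $\widetilde\G$, has infinite diameter.
\end{cor}

The quasimorphism estimate \cite[Theorem 1]{BS13} plays no part in this. Since it has other uses, we reprove it in Section \ref{sec:qm}, where the definitions are recalled.

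\begin{thm}[\cite{BS13} for $p>2$, \cite{BS17} in general]\label{thm:qm}
Let $\Phi$ be the Gambaudo--Ghys quasimorphism induced by a quasimorphism of the pure braid group $P_n(S^2)$. There is a constant $C$ such that, for all isotopies and all $1\le p\le\infty$,
\[
|\Phi([\{\phi_t\}])|\le C\,(l_p(\{\phi_t\})+1).
\]
\end{thm}

\section{Proof}\label{sec:proof}

Theorem \ref{thm:main} follows from one topological and two analytical lemmas, which are proved in the next two sections. Consider the polar regions
\[
A=\{h<-\tfrac12\},\qquad B=\{\tfrac12<h<1\},\qquad \mu(A)=\mu(B)=\tfrac14.
\]

\begin{lma}\label{lma:top}
Let $|h(x)|<\frac12$, let $a\in A$, and let $y,b\in B$ be distinct. Then every isotopy ending at $f_\om$ satisfies
\[
|W(x,y,a,b)-\om(h(x))|\le2\pi.
\]
\end{lma}

For an isotopy and $x\ne y$, put
\[
T(x,y)=\int_0^1\frac{v_t(x)+v_t(y)}{|\phi_tx-\phi_ty|}\,dt,\qquad \tau(x)=\int_{S^2}T(x,y)\,d\mu(y).
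\]

\begin{lma}\label{lma:pointwise}
On $Y$ we have $|W(x,y,a,b)|\le T(x,a)+T(x,b)+T(y,a)+T(y,b)$.
\end{lma}

\begin{lma}\label{lma:average}
For $1\le p\le\infty$ we have $\|\tau\|_{L^p}\le2\,l_p$.
\end{lma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The isotopy $\{f_{t\om}\}$ moves $x$ with speed at most $|\om(h(x))|$, which gives the upper bound.

Now take any isotopy ending at $f_\om$. Combine Lemmas \ref{lma:top} and \ref{lma:pointwise}, and average over $(y,a,b)\in B\times A\times B$. The terms $T(x,a)$ and $T(x,b)$ each average to at most $4\tau(x)$, and the terms $T(y,a)$ and $T(y,b)$ each to at most $16\|\tau\|_{L^1}$. Hence
\[
|\om(h(x))|\le2\pi+8\,\tau(x)+32\,\|\tau\|_{L^1}
\]
when $|h(x)|<\frac12$. For all other $x$ the left side vanishes. Taking $L^p$-norms and using Lemma \ref{lma:average}, we get
\[
\|\om\circ h\|_{L^p}\le2\pi+40\,\|\tau\|_{L^p}\le2\pi+80\,l_p.
\]
Thus $\|\om\circ h\|_{L^p}\le2\pi+80\|f_\om\|_p$. Apply this to $k\om$ for a positive integer $k$. Since $f_{k\om}=f_\om^k$,
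\[
k\,\|\om\circ h\|_{L^p}\le2\pi+80\,k\,\|f_\om\|_p.
\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

\section{Topological bound}

\begin{proof}[Proof of Lemma \ref{lma:top}]
Let $W$ and $W'$ come from two isotopies with the same endpoint, and fix $y,a,b$. As a function of $x$, the difference $W-W'$ is continuous on the connected set $S^2\setminus\{a,b\}$ and takes values in $2\pi\Z$. It vanishes at $x=y$, because there the cross-ratio equals $1$ at all times. So $W=W'$.

We may therefore compute with the isotopy $\{f_{t\om}\}$. It fixes $y,a,b$ and moves $z_x$ along $\zeta_t=e^{it\om(h(x))}z_x$. Up to a non-zero factor independent of $t$, the cross-ratio is
\[
\zeta_t\cdot\frac{1-z_a/\zeta_t}{1-\zeta_t/z_b}.
\]
The argument of $\zeta_t$ changes by $\om(h(x))$. Since $|z_a|<|\zeta_t|<|z_b|$, the numerator and the denominator of the fraction stay in the right half-plane, so the argument of each changes by less than $\pi$.
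\end{proof}

\section{Analytical bounds}

\subsection{Estimating the winding number}

\begin{proof}[Proof of Lemma \ref{lma:pointwise}]
Differentiate $\log\chi$ in the first variable, in a direction $\xi\in T_xS^2$. The factors $\rho$ of \eqref{eq:stereo} cancel, and the triangle inequality gives
\[
|d\log\chi(\xi)|=\frac{|z_a-z_b|\,|dz(\xi)|}{|z_x-z_a|\,|z_x-z_b|}
=\frac{|a-b|\,|\xi|}{|x-a|\,|x-b|}
\le\frac{|\xi|}{|x-a|}+\frac{|\xi|}{|x-b|}.
\]
By continuity the resulting bound also holds when some of the points are at the north pole. Since $\chi(x,y,a,b)=\chi(y,x,b,a)=\chi(a,b,x,y)$, the corresponding bounds hold in the other three variables. Add the four bounds along the trajectory of $(x,y,a,b)$ and integrate in $t$.
\end{proof}

\subsection{Estimating the average}

\begin{proof}[Proof of Lemma \ref{lma:average}]
For fixed $x$, the variable $s=\langle x,y\rangle$ is uniformly distributed on $[-1,1]$, so
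\[
\int_{S^2}\frac{d\mu(y)}{|x-y|}=\frac12\int_{-1}^1\frac{ds}{\sqrt{2-2s}}=1.
\]
As $\phi_t$ preserves $\mu$, the symmetric kernel $1/|\phi_tx-\phi_ty|$ also has integral $1$ in each variable. The integral operator $K_t$ with this kernel therefore has norm at most $1$ on $L^p(\mu)$. Indeed, this is clear for $p=\infty$, and for finite $p$ one integrates Jensen's inequality $|K_tg|^p\le K_t(|g|^p)$. By Tonelli's theorem
\[
\tau=\int_0^1(v_t+K_tv_t)\,dt,
\]
and Minkowski's inequality gives $\|\tau\|_{L^p}\le2\,l_p$.
\end{proof}

The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:embedding} are now complete.

\section{The bound for Gambaudo--Ghys quasimorphisms}\label{sec:qm}

Let $X\subset(S^2)^n$ be the space of $n$-tuples $\bx=(x_1,\dots,x_n)$ of distinct points, with the measure $\nu=\mu^{n}$ and a base point $m$. Let $r$ be a quasimorphism on $P_n(S^2)=\pi_1(X,m)$, that is, a real function with
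\[
\delta(r)=\sup_{\alpha,\beta}|r(\alpha\beta)-r(\alpha)-r(\beta)|<\infty.
\]
Almost every $\bx$ is reached from $m$ by a \emph{short path} $\gamma(\bx)$ in $X$. Two systems are used in \cite{BS13}, and we allow either: the points move at constant speed along minimal geodesics, or they move affinely in the chart $z$. Given an isotopy, let $\lambda(\bx)$ be the loop formed by $\gamma(\bx)$, the trajectory $\{\phi_t\bx\}$, and the reverse of $\gamma(\phi_1\bx)$. Then
\[
\Phi([\{\phi_t\}])=\int_Xr([\lambda(\bx)])\,d\nu(\bx).
\]

We follow the Schwarz--Milnor strategy of \cite{BMS}, but replace the compactification used there by a straight-line homotopy. Of the coordinates on that compactification (cf. \cite{Si}) we keep only the positions and the directions of chords:
\[
F(\bx)=\big((x_i)_i,(u_{ij})_{i<j}\big),\qquad u_{ij}=\frac{x_i-x_j}{|x_i-x_j|}\in S^2.
\]
This is a smooth embedding of $X$ in a bounded part of a Euclidean space. For a piecewise smooth path $\gamma$ in $X$, let $L(\gamma)$ be the length of $F\circ\gamma$. Short paths satisfy $L(\gamma(\bx))\le D$ with $D$ depending only on $n$; see Appendix \ref{app:short}.

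\begin{lma}\label{lma:finite}
For every $R$, the loops at $m$ with $L\le R$ represent finitely many elements of $P_n(S^2)$.
\end{lma}

\begin{proof}
Parametrize the loops so that their compositions with $F$ are $R$-Lipschitz. By the Arzel\`a--Ascoli theorem, any infinite family of them contains two whose compositions with $F$ are uniformly $\frac14$-close. We show that two such loops are homotopic, by interpolating linearly in $\R^3$ and projecting radially to $S^2$.

Let $|F(\bx)-F(\bx')|\le\frac14$, let $s\in[0,1]$, and put $w_i=(1-s)x_i+sx_i'$. Then $|w_i-x_i|\le\frac14$, so $|w_i|\ge\frac34$. We must check that the points $w_i/|w_i|$ are distinct. Suppose that $w_i$ and $w_j$, with $i<j$, are positive multiples of one unit vector $e$. The vector $u=u_{ij}(\bx)$ is orthogonal to $x_i+x_j$, so
\[
\tfrac32\,|\langle u,e\rangle|\le|\langle u,w_i+w_j\rangle|\le\tfrac12.
\]
On the other hand, the convex cone $\{\xi:\langle u,\xi\rangle>\frac12|\xi|\}$ contains $x_i-x_j$ and $x_i'-x_j'$. Hence it contains $w_i-w_j$, which is a multiple of $e$. This forces $|\langle u,e\rangle|>\frac12$, a contradiction.
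\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qm}]
The endpoints of short paths are dense, so every point of $X$ is joined to $m$ by a path with $L\le D+1$. Cut a loop $\lambda$ at $m$ into at most $L(\lambda)+1$ arcs with $L\le1$, and join the cut points to $m$ by such paths. This writes $[\lambda]$ as a product of at most $L(\lambda)+1$ elements of the finite set $S$ given by Lemma \ref{lma:finite} for $R=2D+3$. Therefore
\[
|r([\lambda])|\le C_0\,(L(\lambda)+1),\qquad C_0=\delta(r)+\max_S|r|.
\]
Along any path we have $|\dot u_{ij}|\le(|\dot x_i|+|\dot x_j|)/|x_i-x_j|$, so
\[
L(\lambda(\bx))\le2D+\sum_i\int_0^1v_t(x_i)\,dt+\sum_{i<j}T(x_i,x_j).
\]
Integrating over $X$ and using Lemma \ref{lma:average} with $p=1$, we obtain
\[
\int_X|r([\lambda(\bx)])|\,d\nu\le C_0\,(2D+1+n^2\,l_1).
\]
Since $l_1\le l_p$, this proves the theorem. It also shows that the integral defining $\Phi$ converges absolutely.
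\end{proof}

Taking the infimum over isotopies gives $|\Phi|\le C(\|\cdot\|_p+1)$ on $\widetilde\G$. By subadditivity of the norm, the homogenization $\overline\Phi(g)=\lim_k\Phi(g^k)/k$ then satisfies $|\overline\Phi|\le C\|\cdot\|_p$.

\appendix
\section{Length of the short paths}\label{app:short}

This appendix is used only for Theorem \ref{thm:qm}. Let $(\gamma_1,\dots,\gamma_n)$ be a short path. Each of the $n(n+1)/2$ components of its image under $F$ is a spherical curve $q/|q|$, where $q=\gamma_i$ or $q=\gamma_i-\gamma_j$. By Crofton's formula on the sphere, the length of this curve is
\[
\pi\int_{S^2}\#\{t\in[0,1]:\langle q(t),e\rangle=0\}\,d\mu(e).
\]
For almost every $e$ the analytic function $g=\langle q,e\rangle$ has $g(0)\ne0$. We claim that it then has at most $15$ zeros in $[0,1]$, so that $D=15\pi n^2$ will do.

For paths that are affine in the chart, $g$ is a rational function whose numerator has degree at most $4$.

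For geodesics of speeds $\alpha,\beta\le\pi$ we have $g^{(4)}=-(\alpha^2+\beta^2)g''-\alpha^2\beta^2g$. Suppose that $g$ has four zeros in a closed interval $J$ of length $\frac15$, and let $M=\max_J|g^{(4)}|$. By Rolle's theorem each of $g,g',g'',g'''$ has a zero in $J$, so $|g''|\le M/5^2$ and $|g|\le M/5^4$ on $J$. Since $\pi^2<10$, the equation gives $M\le\frac{24}{25}M$. Thus $M=0$ and $g$ vanishes on $J$, hence identically, which is a contradiction. So each fifth of $[0,1]$ contains at most three zeros.

\end{document}
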